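\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\textbf{Can the Higgs boson be told from a boson of any other spin?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identification of the 125 GeV boson with the Higgs boson of the standard
model requires its spin-parity to be $0^+$. The evidence for this assignment
consists of tests against selected models of spin at most two. Here we treat
all spins $J\geq 2$ and all couplings at once. We construct two polynomials in
the polar angles of the decay into $e^+e^-\mu^+\mu^-$. Both have a positive
mean for the Higgs boson, while at least one has a non-positive mean for a
pseudoscalar and for any boson with $J\geq2$ produced in collinear gluon
fusion. With an ideal detector, each of the two resulting tests reaches
$5\sigma$ after fewer than 3100 Higgs boson events on average. We also find
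exactly how far the assumption on the production can be relaxed. An exclusion
of all these spins is possible if and only if the population of $J_z=\pm1$ is
bounded by a number below $2/5$ for $J=2$, and that of $|J_z|>2$ by a number
below $2/7$ for $J\geq3$. The number of events needed is determined up to a
constant factor. These results are theoretical, and no collision data are
analysed.
\end{abstract}

\section{Introduction}

In the standard model (SM) the weak bosons and the charged fermions owe their
masses to a field with a non-zero vacuum expectation value. Such a field must
be a scalar if the vacuum is Lorentz invariant. The spin of the boson found in
2012 by ATLAS and CMS \cite{discovery} is therefore decisive for its
identification with the Higgs boson.

Ky and Van \cite{KyVan} reviewed the first measurements and concluded that the
new particle has $J^P=0^+$, a mass near 125 GeV and SM-like couplings. For the
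spin, they discard half-integer values and $J=1$, the latter being forbidden
by the diphoton decay \cite{LandauYang}, and then compare $J=0$ with $J=2$.
This argument leaves two gaps. The spins $J\geq3$ are not considered, and
$J=2$ is rejected only for particular couplings. The final Run~1 analyses
\cite{CMSspin,ATLASspin} excluded many more spin-two models at a confidence
level of 99\% or higher, in part without assumptions on the production, but
they still cover a list of models. A review of December 2026 \cite{Anatomy}
rests on the same tests, and the recent ATLAS study of spin correlations
\cite{ATLASent} takes $J=0$ as an input.

On the theoretical side, the general distributions for $J\leq2$ are known
\cite{Gao}. Three works are closest to ours. Choi, Miller, M\"uhlleitner and
Zerwas \cite{CMMZ} observed that an unpolarized boson of higher even spin can
imitate a scalar in the $ZZ$ decay, and that gluon fusion makes this decay
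anisotropic. They also gave criteria based on the end point of the $Z^*$ mass
spectrum. Choi, M\"uhlleitner and Zerwas \cite{CMZ} showed that exact isotropy
in $gg\to\gamma\gamma$ or $Z\gamma$ implies $J=0$. Faccioli, Louren\c{c}o,
Seixas and W\"ohri \cite{Faccioli} found the allowed diphoton distributions
for $J=2,3,4$ and expected their distance from isotropy to grow with $J$. They
warned that the constraints are lost beyond $2\to1$ production. These criteria
distinguish the spins in principle. They do not give a separation uniform in
the spin and the couplings, which is what a finite sample requires, nor say
how much unknown production can be tolerated.

We solve both problems here. We obtain two inequalities which together cover
all $J\geq2$, a bound on the number of events needed to test them, and the
exact limits on the unknown production. We also find the smallest possible
diphoton anisotropy over all spins. To our knowledge these results are new.
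The use of a restricted $J_z$ to measure a spin goes back to Adair
\cite{Adair}, and spin tests by inequalities on moments go back to Lee and
Yang \cite{LeeYang}. The mass and the coupling strengths are outside the scope
of this paper.

Section 2 collects the facts that we need about the decay. The results are
stated and proved in section 3.

\section{Four-lepton decay in brief}

\subsection{General form of the distribution}

Let $X$ be a narrow resonance of integer spin $J$ decaying into
$e^+e^-\mu^+\mu^-$. We assume that each lepton pair is created by a vector or
axial current. This allows $Z$ bosons, photons, contact currents and their
interference. We neglect lepton masses, real photon radiation and interference
with the continuum.

Choose a $z$ axis in the rest frame of $X$, namely the beam axis or, at
non-zero transverse momentum, the Collins--Soper axis. Let $(\theta,\Phi)$ be
the direction of the electron pair and put $x=\cos\theta$. Let
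$(\theta_i,\phi_i)$ be the helicity angles of a lepton in the rest frame of
the pair $i$, whose mass is $M_i$. For $J_z=m$ and lepton chiralities
$\sigma_i=\pm1$, the decay amplitude is \cite{JacobWick}
\begin{equation}
\sum_{\lambda_1,\lambda_2=-1}^{1}
A^{\sigma_1\sigma_2}_{\lambda_1\lambda_2}(M_1,M_2)\,
D^{J*}_{m\lambda}(\Phi,\theta,0)\,
D^{1*}_{\lambda_1\sigma_1}(\phi_1,\theta_1,0)\,
D^{1*}_{\lambda_2\sigma_2}(\phi_2,\theta_2,0),
\label{amp}
\end{equation}
with $\lambda=\lambda_1-\lambda_2$. By \emph{arbitrary couplings} we mean that
the $A$'s are arbitrary complex functions giving a finite rate. Thus any form
factors and any CP violation are allowed.

Integration over $\Phi$, $\phi_1$ and $\phi_2$ removes the interference
between different values of $m$, $\lambda_1$ and $\lambda_2$. The distribution
of $(x,\cos\theta_1,\cos\theta_2)$ is then a mixture of the normalized
products
\begin{equation}
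w^J_{m\lambda}(x)\,w^1_{\lambda_1\sigma_1}(\cos\theta_1)\,
w^1_{\lambda_2\sigma_2}(\cos\theta_2),\qquad
w^J_{m\lambda}=\frac{2J+1}{2}\,(d^J_{m\lambda})^2 .
\label{mix}
\end{equation}
Each weight is the product of a decay probability and the population $p_m$ of
the state $J_z=m$. Separate cuts on the production variables and on $M_1,M_2$
preserve this form.

We describe the production by two numbers,
\begin{equation}
\eta=p_1+p_{-1}\quad(J=2),\qquad
\varepsilon=\sum_{|m|>2}p_m\quad(J\geq3).
\end{equation}
Two collinear gluons have $J_z=0,\pm2$, and a collinear quark and antiquark
have $J_z=0,\pm1$. Hence $\eta=0$ in $gg\to X$, and $\varepsilon=0$ in any
mixture of $gg\to X$ and $q\bar q\to X$. In general, each number is at most
the fraction of events coming from the remaining processes.

\subsection{Angular moments}

With $c=\cos\theta_i$, the even part of $w^1_{\lambda_i\sigma_i}$ is
$\frac34(1-c^2)$ for a longitudinal pair ($L$, $\lambda_i=0$) and
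$\frac38(1+c^2)$ for a transverse pair ($T$). The usual longitudinal projector
$q_i=2-5\cos^2\theta_i$ therefore has the moments
\begin{equation}
\langle q\rangle_L=1,\quad \langle q\rangle_T=0,\quad
\langle q^2\rangle_L=\frac{15}{7},\quad \langle q^2\rangle_T=\frac{17}{7}.
\label{q}
\end{equation}
Define
\begin{equation}
e_0=q_1q_2,\qquad e_1=q_1(1-q_2)+(1-q_1)q_2 .
\end{equation}
Let $r_0$ be the probability that both pairs are longitudinal, and $r_1$ the
probability that exactly one is. These cases force $\lambda=0$ and
$|\lambda|=1$, respectively. For an even function $F(x)$ write
$[F]_{m\lambda}=\int_{-1}^1Fw^J_{m\lambda}\,dx$. This number is symmetric in
its indices and independent of their signs. Equations (\ref{mix}) and
(\ref{q}) give
\begin{equation}
\langle Fe_0\rangle=r_0\sum_mp_m[F]_{m0},\qquad
\langle Fe_1\rangle=r_1\sum_mp_m[F]_{m1}.
\label{master}
\end{equation}
All the decay couplings enter through the two non-negative factors $r_0$ and
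$r_1$, so they cannot reverse the sign of either moment.

For a Legendre polynomial, $[P_k]_{m\lambda}$ is the product of
Clebsch--Gordan coefficients
$\langle Jm;k0|Jm\rangle\langle J\lambda;k0|J\lambda\rangle$ \cite{VMK}. Put
$K=J(J+1)$ and $R=(4K-3)(4K-15)$. For $J\geq2$ the tabulated coefficients give
\begin{equation}
[P_2]_{m\lambda}=\frac{(K-3m^2)(K-3\lambda^2)}{K(4K-3)},\qquad
[P_4]_{m\lambda}=\frac{9S_mS_\lambda}{4K(K-2)R},
\label{leg}
\end{equation}
where $S_0=K(K-2)$, $S_1=(K-2)(K-10)$ and $S_2=K^2-42K+220$.

For $J=0$, the variable $x$ is uniform and independent of the lepton angles,
and $r_1=0$. A pseudoscalar also has $r_0=0$ \cite{CMMZ}. For the SM Higgs
boson we denote $r_0$ by $f$. Its value is about $0.60$ \cite{Maina}, and the
leading-order coefficients in Table~I of \cite{DelGratta}, obtained with mass
cuts, correspond to $0.59$. We use only
\begin{equation}
f\geq0.58 .
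\label{f}
\end{equation}
Our observables contain only harmonics of rank zero and two in the lepton
angles. In the SM these receive small electroweak corrections, unlike those of
rank one \cite{DelGratta}.

\section{Testing and excluding the other spins}

Let us introduce the polynomials
\begin{align}
F_2&=12P_4-5P_2=7-\tfrac{105}{2}x^2(1-x^2),\\
F_3&=3P_2-2P_4=-\tfrac94+12x^2-\tfrac{35}{4}x^4,
\end{align}
and the two observables
\begin{align}
B_2&=4(2-F_2)\,e_0-(3+F_2)\,e_1,\\
B_3&=2\left(\tfrac{14}{33}-F_3\right)e_0+\left(\tfrac{7}{99}-F_3\right)e_1 .
\end{align}

\medskip\noindent\textbf{Result 1.} \textit{For arbitrary couplings,}
\begin{align}
\langle B_2\rangle&\leq0\qquad\text{if } J=2 \text{ and } \eta=0,\label{I2}\\
\langle B_3\rangle&\leq0\qquad\text{if } J\geq3 \text{ and } \varepsilon=0.
\label{I3}
\end{align}
\textit{Both bounds are attained. A pseudoscalar has
$\langle B_2\rangle=\langle B_3\rangle=0$. The SM Higgs boson, however it is
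produced, has}
\begin{equation}
\langle B_2\rangle=8f,\qquad \langle B_3\rangle=\tfrac{28}{33}f .
\label{SM}
\end{equation}

The statements for spin zero follow from (\ref{master}), since $F_2$ and $F_3$
have zero mean for uniform $x$. For $J=2$ and $|m|=0,1,2$, equation
(\ref{leg}) gives
\begin{equation}
[F_2]_{m0}=2,\,-3,\,2,\qquad [F_2]_{m1}=-3,\,\tfrac76,\,\tfrac13 .
\label{J2}
\end{equation}
Thus $\langle B_2\rangle\leq20\,\eta\,r_0$, with equality if $r_1=0$. This
proves (\ref{I2}). For $J\geq3$ put $u=K-12\geq0$. Substitution in (\ref{leg})
gives
\begin{align*}
66R\left([F_3]_{00}-\tfrac{14}{33}\right)&=47u^2+768u+1188,\\
66R\left([F_3]_{10}-\tfrac{14}{33}\right)&=47u^2+1362u+11286,\\
66R\left([F_3]_{20}-\tfrac{14}{33}\right)&=47u^2+3144u,\\
198KR\left([F_3]_{11}-\tfrac{7}{99}\right)
&=1261u^3+42840u^2+432882u+1302642,\\
198KR\left([F_3]_{21}-\tfrac{7}{99}\right)&=1261u^3+48186u^2+260028u .
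\end{align*}
All the coefficients are positive, $R>0$ and $[F_3]_{01}=[F_3]_{10}$. Hence
$[F_3]_{m0}\geq14/33$ and $[F_3]_{m1}\geq7/99$ for every $J\geq3$ and
$|m|\leq2$. Now (\ref{master}) proves (\ref{I3}), with equality for $J=3$ and
$|m|=2$.

\medskip
The next question is how many events are needed. We take independent signal
events and, for now, an ideal detector. By a \emph{test of level $\alpha$} of
a class of hypotheses we mean a rule which examines the decay kinematics event
by event and may at some point declare the class excluded. It must do so with
probability at most $\alpha$ under every hypothesis in the class, and with
probability one under the SM. Its \emph{cost} is the mean number of events
that it uses under the SM.

We use the product test familiar in sequential statistics \cite{betting}. For
an observable $B$ with values $B^{(j)}$ in successive events, and a constant
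$t>0$, declare an exclusion as soon as
\begin{equation}
E_n=\prod_{j=1}^n\left(1+tB^{(j)}\right)\geq\frac1\alpha .
\label{test}
\end{equation}

\medskip\noindent\textbf{Result 2.} \textit{With $(B,t)=(B_2,1/500)$ and
$(B_3,1/40)$, the rule (\ref{test}) is a test of level $\alpha$ of the classes
in (\ref{I2}) and (\ref{I3}), respectively, and of the pseudoscalar. At
$5\sigma$, that is $\alpha=2.87\times10^{-7}$, the costs are below $3100$ and
$2600$ events.}

\medskip
We first bound the observables. We have $-3\leq q_i\leq2$,
$-49/8\leq F_2\leq7$ and $-9/4\leq F_3\leq261/140$. Each $B$ is affine in each
of $F$, $q_1$ and $q_2$, so its extrema lie at the corners of this box. This
gives
\begin{equation}
-161<B_2<218,\qquad -7.6<B_3<17.2,
\end{equation}
and $-1/3<tB<0.44$ in both cases. If $\langle B\rangle\leq0$, then $E_n$ is a
positive supermartingale with $E_0=1$. By Ville's inequality \cite{Ville},
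such a process reaches $1/\alpha$ with probability at most $\alpha$. This
establishes the level without a Gaussian approximation.

For the cost we need the second moments in the SM. Put
$Q(a,b)=\langle(ae_0+be_1)^2\rangle$. The two pairs are $LL$ with probability
$f$ and $TT$ otherwise, so (\ref{q}) gives
\begin{equation}
49\,Q(a,b)=(289-64f)a^2-2(578-338f)ab+(1394-1026f)b^2 .
\end{equation}
Since $\langle F_2^2\rangle=21$ and $\langle F_3^2\rangle=101/45$, the
independence of $x$ yields
\begin{align}
\langle B_2^2\rangle&=21\,Q(4,1)+Q(8,-3)=\frac{12580-2260f}{7},\\
\langle B_3^2\rangle&=\tfrac{101}{45}\,Q(2,1)
+Q\left(\tfrac{28}{33},\tfrac7{99}\right)
=\frac{101(34+10f)}{315}+\frac{29138-2130f}{9801}.
\end{align}
The function
\begin{equation}
k(z)=\frac{z-\ln(1+z)}{z^2}=\int_0^1\frac{s\,ds}{1+sz}
\label{k}
\end{equation}
is decreasing, with $k(-1/3)<0.65$ and $k(-3/5)<0.88$. Consequently
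\begin{equation}
\langle\ln(1+tB)\rangle\geq\gamma,\qquad
\gamma=t\langle B\rangle-0.65\,t^2\langle B^2\rangle .
\label{rate}
\end{equation}
For both observables $\gamma$ increases with $f$, so (\ref{f}) gives
$\gamma>0.00509$ for $B_2$ and $\gamma>0.00596$ for $B_3$.

Let $\tau$ be the first $n$ satisfying (\ref{test}). One event increases
$\ln E_n$ by less than $0.37$. Wald's identity \cite{Wald} says that the mean
of a stopped sum is the mean increment times the mean number of terms.
Applying it to $\min(\tau,n)$ and letting $n\to\infty$, we obtain
\begin{equation}
\langle\tau\rangle\leq\frac{\ln(1/\alpha)+0.37}{\gamma}.
\label{cost}
\end{equation}
As $\ln(1/\alpha)<15.07$, Result 2 follows.

The two tests can use the same events. Declaring all the hypotheses excluded
when both tests have succeeded again has level $\alpha$, because a false
declaration requires the failure of the test that covers the true hypothesis
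\cite{Berger}. There is thus no trials factor for the infinitely many spins.
Table~\ref{numbers} collects the numbers. It also shows the customary
large-sample estimate $Z^2\,\mathrm{Var}(B)/\langle B\rangle^2$ for a median
significance $Z$, which is an approximation and is not used in any proof.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||l||c|c||}
\hline\hline
 & $B_2$ ($J=2$) & $B_3$ (all $J\geq3$)\\
\hline
SM mean & 4.64 & 0.492\\
SM second moment & 1610 & 15.61\\
Proved bound on the cost at $5\sigma$ & 3100 & 2600\\
Gaussian estimate of events, $5\sigma$ & 1840 & 1590\\
Gaussian estimate of events, 95\% CL & 200 & 170\\
\hline\hline
\end{tabular}
\end{center}
\caption{The two tests for $f=0.58$, an ideal detector and no background.}
\label{numbers}
\end{table}

\medskip
Real production is not exactly collinear. Let
$\mathcal C(\eta_0,\varepsilon_0)$ consist of the pseudoscalar, all spin-two
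bosons with $\eta\leq\eta_0$ and all bosons with $J\geq3$ and
$\varepsilon\leq\varepsilon_0$. The couplings are arbitrary, and so is the
polarization apart from these bounds. Put
\begin{equation}
\Delta=\min\left(\tfrac25-\eta_0,\ \tfrac27-\varepsilon_0\right).
\end{equation}

\medskip\noindent\textbf{Result 3.} \textit{Let $0<\alpha\leq1/2$. A test of
level $\alpha$ of $\mathcal C(\eta_0,\varepsilon_0)$ exists if and only if
$\Delta>0$. In that case the infimum $N$ of the costs satisfies}
\begin{equation}
0.9\,\frac{\ln(1/\alpha)}{\Delta^2}\leq N\leq
C\,\frac{\ln(1/\alpha)}{\Delta^2},
\label{sharp}
\end{equation}
\textit{where $C$ is an absolute constant.}

\medskip
Suppose first that $\Delta>0$. For fixed $J$, the functions $w^J_{m0}$ with
$m=0,\dots,J$ are even polynomials having a zero of order exactly $m$ at
$x=1$, so they are linearly independent. Hence there is an even polynomial
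$h_J$ with $[h_J]_{m0}=0$ for $|m|\leq2$ and $[h_J]_{m0}=1$ otherwise.
Unitarity of $d^J$ gives
\begin{equation}
\sum_{m=-J}^Jw^J_{m0}(x)=\frac{2J+1}{2},
\label{unit}
\end{equation}
so the mean of $h_J$ for uniform $x$ is $(2J-4)/(2J+1)$. We use $h_3$ and
$h_4$.

The spins $J\geq5$ can be treated together. From (\ref{leg}) and
$\sum p_mm^2\leq4+\varepsilon_0(J^2-4)$ we get
\begin{equation}
\sum_mp_m[P_2]_{m0}\geq\frac{K-12-3\varepsilon_0(J^2-4)}{4K-3}
\geq\left(\tfrac27-\varepsilon_0\right)\frac{3(J^2-4)}{4K-3}
\geq\frac\Delta2 .
\label{J5}
\end{equation}
The second step uses $7(K-12)-6(J^2-4)=(J-5)(J+12)\geq0$, and the third uses
$6(J^2-4)-(4K-3)=2J^2-4J-21>0$.

By (\ref{master}), (\ref{J2}) and (\ref{J5}), the four observables
\begin{equation}
(2-5\eta_0-F_2)e_0,\quad (h_3-\varepsilon_0)e_0,\quad
(h_4-\varepsilon_0)e_0,\quad (\tfrac12\Delta-P_2)e_0
\label{four}
\end{equation}
have non-positive means for the members of $\mathcal C$ with $J=2$, $J=3$,
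$J=4$ and $J\geq5$, respectively. Their means vanish for a pseudoscalar. In
the SM each mean is at least $f\Delta/2$, hence at least $\delta=0.29\Delta$.
Their moduli are bounded by an absolute constant $b$. Take $t=\delta/(3b^2)$
in (\ref{test}). Then $|tB|\leq1/3$, and (\ref{rate}) gives
$\gamma\geq\delta^2/(4b^2)$. Waiting for all four tests costs at most the sum
of the four bounds (\ref{cost}). This proves the upper bound in (\ref{sharp}).

For the converse we use the imitating amplitudes of \cite{CMMZ}. Give a
spin-$J$ boson the same $A$'s as the SM Higgs boson, and a diagonal density
matrix. Only $\lambda=0$ occurs in (\ref{amp}). The complete decay
distribution, including the masses and the azimuths, is therefore the SM one
multiplied by $W(x)=2\sum p_mw^J_{m0}(x)$. Equal populations give $W=1$ by
(\ref{unit}). They have $\eta=2/5$ for $J=2$ and $\varepsilon=2/7$ for $J=3$.
If $\Delta\leq0$, one of these two bosons belongs to $\mathcal C$, and no test
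exists.

If $\Delta>0$, consider the spin, two or three, for which the minimum defining
$\Delta$ is reached. Give total population $\eta_0$ to $m=\pm1$ in the first
case, or $\varepsilon_0$ to $m=\pm3$ in the second, and equal populations to
the other states. Then
\begin{equation}
W-1=\begin{cases}
\frac52\Delta\left[\frac23-5x^2(1-x^2)\right], & J=2,\\[1mm]
\frac72\Delta\left[\frac25-\frac78(1-x^2)^3\right], & J=3.
\end{cases}
\end{equation}
In both cases $W-1>-3/5$, and its mean for uniform $x$ is zero. Its mean
square is $\frac{25}{21}\Delta^2$ or $\frac{13279}{10725}\Delta^2$, both below
$1.24\Delta^2$. By (\ref{k}), the relative entropy per event of the SM with
respect to this hypothesis is
\begin{equation}
I=-\frac12\int_{-1}^1\ln W\,dx\leq0.88\times1.24\,\Delta^2<1.1\,\Delta^2 .
\end{equation}
Wald's lower bound \cite{Wald} states that a sequential test with error
probabilities at most $\alpha$ and zero, as required here, uses on average at
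least $\ln(1/\alpha)/I$ events. This completes the proof of Result 3. In
particular, even for $\eta_0=\varepsilon_0=0$ no test at $5\sigma$ can cost
fewer than 160 events.

The imitating amplitudes come from the vertex
$g^{\mu\nu}\ell^{\beta_1}\cdots\ell^{\beta_J}$, where $\ell$ is the relative
momentum of the two pairs, with a form factor proportional to
$|\vec\ell\,|^{-J}$ in the rest frame of $X$. For odd $J$, Bose symmetry adds
the sign of $M_1-M_2$, which drops out of the rate. This form factor is
singular at the end point $\vec\ell=0$. However, polynomials in $M_1^2,M_2^2$
are dense in $L^2(|\vec\ell\,|^{2J}d\Gamma_{\rm SM})$, so polynomial form
factors reproduce the distribution as closely as we wish. For $\Delta\leq0$,
therefore, no fixed number of events suffices even against regular form
factors. The end-point criteria of \cite{CMMZ} need a quantitative restriction
on the form factors before they can be applied to a finite sample.

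\medskip
The inequalities also survive lepton cuts, with a correction that does not
depend on $J$ or on the couplings. We adapt the unfolding of moments of
\cite{Beaujean}. Let $\xi$ denote all the variables other than the two lepton
directions $\Omega_i=(\theta_i,\phi_i)$. By (\ref{amp}), at fixed $\xi$ the
density lies in the 81-dimensional real space $V$ spanned by products of
spherical harmonics of rank at most two in $\Omega_1$ and $\Omega_2$. This
space is the same for every $J$.

Suppose that for each $\xi$ in the selected window, which must include all
$(\theta,\Phi)$, the known efficiency $a(\xi,\Omega_1,\Omega_2)$ is positive
on a set of positive measure. A non-zero element of $V$ cannot vanish on such
a set, so $\int a\,vv'\,d\Omega_1d\Omega_2$ is a scalar product on $V$. For
each of our observables $B$ there is then a unique
$\widetilde B(\xi,\cdot)\in V$ with
\begin{equation}
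\int a\,\widetilde B\,v\,d\Omega_1d\Omega_2=\int B\,v\,d\Omega_1d\Omega_2
\qquad\text{for all } v\in V .
\end{equation}
If the scalar product is uniformly positive in the window, $\widetilde B$ is
bounded. Its mean over the accepted events is a positive multiple of
$\langle B\rangle$ under every hypothesis. Thus the signs in Result 1 and in
(\ref{four}) are unchanged, and (\ref{test}) applies with a suitable $t$. The
cost then depends on the detector.

\medskip
Finally, the same moments settle the diphoton channel for all spins. Let
$W(x)/2$ be the symmetrized density of the cosine of the photon angle. Measure
its anisotropy by
\begin{equation}
\chi^2=\frac12\int_{-1}^1(W-1)^2dx=\sum_{k\geq1}(2k+1)a_k^2,\qquad
a_k=\langle P_k\rangle .
\end{equation}

\medskip\noindent\textbf{Result 4.} \textit{In collinear
$gg\to X\to\gamma\gamma$, the minimum of $\chi^2$ over all $J\geq2$ and all
couplings is $4/581$. It is attained only for $J=2$.}

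\medskip
Here $m,\lambda\in\{0,\pm2\}$. For $J=2$, equation (\ref{leg}) shows that
$[5P_2+72P_4]_{m\lambda}$ is $22$ for $m=\lambda=0$ and $2$ otherwise. The
resulting inequality is one side of the triangle found in \cite{Faccioli}. By
the Cauchy--Schwarz inequality,
\begin{equation}
4\leq(5a_2+72a_4)^2\leq581\,(5a_2^2+9a_4^2)=581\,\chi^2 .
\end{equation}
For $|m|=2$, mixtures of $\lambda=0$ and $|\lambda|=2$ keep $5a_2+72a_4=2$
while $a_2$ covers $[-2/7,2/7]$. Equality holds at $a_2=2/581$. For $J=3$,
Bose symmetry forces $|m|=|\lambda|=2$ \cite{CMZ}, so $a_4=49/198$ and
$\chi^2>1/2$. For $J\geq4$ we have $K\geq20$, and
\begin{equation}
a_2\geq\frac{K-12}{K}\cdot\frac{K-12}{4K-3}\geq\frac{16}{385},\qquad
\chi^2\geq5\left(\frac{16}{385}\right)^2>\frac{4}{581}.
\end{equation}

\section*{Conclusions}

The assignment $J^P=0^+$ has so far been supported by rejecting models one at
a time. We have shown that two angular moments of the four-lepton decay,
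together with the Landau--Yang theorem, separate the SM Higgs boson from a
pseudoscalar and from every non-zero spin produced in collinear gluon fusion,
whatever the couplings. With four moments the assumption on the production can
be weakened to any bounds $\eta_0<2/5$ and $\varepsilon_0<2/7$. No analysis of
the decay kinematics can go beyond these two values or improve the growth
$\Delta^{-2}$ of the cost near them.

We have not carried out the measurement, so we do not claim a new experimental
exclusion. The numbers in Table~\ref{numbers} omit acceptance, resolution and
backgrounds, which should be expected to increase them. We have also not
computed the values of $\eta$ and $\varepsilon$ generated by QCD radiation.
They depend on the production couplings, and bounds on them remain an
assumption of the test.

For orientation, the SM fiducial cross section of 3.41 fb and the efficiency
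of about 45\% quoted by ATLAS \cite{ATLAS4l} give about 1.5 four-lepton signal
events per fb$^{-1}$, roughly half of them $e^+e^-\mu^+\mu^-$. This means about
2000 such events per experiment at 3000 fb$^{-1}$. The samples required in the
ideal case are thus of the size expected at the high-luminosity LHC.

\end{document}
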